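\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bT}{\mathbf T}

\title{The Caro--Yuster twins problem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two disjoint vertex sets in a hypergraph are \emph{twins} if they have the same size and span the same number of edges. Twins in an $n$-vertex hypergraph have size at most $n/2$. Answering a question of Caro and Yuster, Bollob\'as, Kittipassorn, Narayanan and Scott showed that every graph has twins of size $n/2-o(n)$.

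We prove that the same holds in every uniformity, with a power saving: every $r$-uniform hypergraph on $n$ vertices has twins of size $n/2-O(n^{1-c})$, where $c>0$ depends only on $r$. We also solve asymptotically the more general problem of Caro and Yuster in which one counts copies of a fixed graph instead of edges. Our results extend to polynomially many sets and polynomially many hypergraphs at once.
\end{abstract}

\maketitle

\section{Introduction}

How close can one come to cutting a hypergraph into two halves with exactly the same number of edges? Say that two vertex sets $A,B$ in a hypergraph $G$ are \emph{twins} if
\[
A\cap B=\emptyset,\qquad |A|=|B|,\qquad e(G[A])=e(G[B]).
\]
Let $f_r(n)$ be the largest $k$ such that every $r$-uniform hypergraph on $n$ vertices has twins of size $k$ or more. Clearly $f_r(n)\le n/2$.

The study of this quantity for graphs was begun by Caro and Yuster~\cite{CY09}. They observed that $f_2(n)\gtrsim\sqrt n$, and showed that $f_2(n)\le n/2-\Omega(\log\log n)$. They also proved that graphs with at most $n^{2-\alpha}$ edges, for fixed $\alpha>0$, have twins of size $n/2-o(n)$. Axenovich, Martin and Ueckerdt~\cite{AMU14} extended this to graphs with $o(n^2/\log^2 n)$ edges, and Ben-Eliezer and Krivelevich~\cite{BK09} treated random graphs. The asymptotic problem for graphs was then resolved by Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BKNS15}, who proved that
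\begin{equation}\label{eq:BKNS}
f_2(n)=n/2-o(n).
\end{equation}

Caro and Yuster also considered a more general problem. Fix an $r$-vertex graph $H$, and look for two disjoint sets of the same size, in an $n$-vertex graph, which span the same number of copies of $H$. This is a (weighted) instance of the twins problem for $r$-uniform hypergraphs. They obtained sets of size $\Omega(n^{2/(2r+1)})$, and larger sets if a bounded overlap is allowed.

Much less is known in this generality. If $\binom kr+1<n-2k+2$, then Lov\'asz's theorem~\cite{Lov78} on the chromatic number of Kneser graphs, applied to the colouring $A\mapsto e(G[A])$, gives twins of size $k$. Hence $f_r(n)\gtrsim n^{1/r}$. We know of no published lower bound that is linear in $n$ for any $r\ge3$; see the survey of Axenovich~\cite{Axe16} for background. Our first theorem determines the asymptotics in both problems.

\begin{theorem}\label{thm:twins}
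For every $r\in\N$ there is $c>0$ such that, for all sufficiently large $n$,
\[
f_r(n)\ge n/2-n^{1-c}.
\]
Moreover, every $n$-vertex graph has two disjoint vertex sets of the same size, at least $n/2-n^{1-c}$, which span the same number of copies of $H$, and the same number of induced copies of $H$, for every graph $H$ on at most $r$ vertices.
\end{theorem}

For $r=2$ this gives a new and shorter proof of \eqref{eq:BKNS}. Theorem~\ref{thm:twins} is a special case of the next result, which allows many sets and many hypergraphs.

\begin{theorem}\label{thm:many}
For every $r\in\N$ there is $c>0$ such that the following holds for all sufficiently large $n$. Let $\ell,m\le n^c$ be positive integers. Let $G_1,\dots,G_m$ be hypergraphs on the same $n$ vertices, all of whose edges have size between $1$ and $r$. Then there are disjoint sets $A_1,\dots,A_\ell$ of the same size, covering all but at most $n^{1-c}$ vertices, such that
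\[
e(G_j[A_1])=\dots=e(G_j[A_\ell])\qquad\text{for every }j\in[m].
\]
If $\ell!\le n^c$, then we can also ensure that, for $I\subseteq[\ell]$, the number of edges of $G_j$ inside $\bigcup_{i\in I}A_i$ depends only on $j$ and $|I|$.
\end{theorem}

The method also applies to polynomial equations. Birch~\cite{Bir57} proved that a system of integral forms of odd degree in sufficiently many variables has a nonzero integer solution. Lampert, Snowden and Ziegler~\cite{LSZ} showed that, for fixed degrees, polynomially many variables suffice. These theorems make no assumption on the coefficients. Under a mild bound on the coefficients, we find a solution in which almost every coordinate is $\pm1$.

\begin{theorem}\label{thm:odd}
For every $r\in\N$ there is $c>0$ such that the following holds for all sufficiently large $n$. Let $m\le n^c$, and let $P_1,\dots,P_m\in\Z[x_1,\dots,x_n]$ have degree at most $r$ and coefficients of absolute value at most $2^{n^c}$. Suppose that $P_j(-x)=-P_j(x)$ for every $j$. Then $P_1,\dots,P_m$ have a common zero in $\{-1,0,1\}^n$ with at most $n^{1-c}$ coordinates equal to $0$.
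\end{theorem}

Some vertices must be left out in Theorems~\ref{thm:twins} and~\ref{thm:many}, as the following examples show.
\begin{itemize}
\item The example of Caro and Yuster adapts to give $f_r(n)\le n/2-\Omega(\log\log n)$ for every fixed $r\ge2$. Take disjoint $r$-uniform cliques of odd orders $a_1>\dots>a_t\ge\log n$, with $a_i\ge a_{i+1}^3$ and $t$ of order $\log\log n$, and add isolated vertices. Suppose that twins $A,B$ miss fewer than $t$ vertices. Some clique is then fully covered, so it is divided unevenly between $A$ and $B$. If the $i$th clique is the first to be divided unevenly, it contributes $\Omega_r(a_i^{r-1})$ to the difference of the edge counts. The later cliques have only $O(a_i^{r/3})$ edges in total, a contradiction.
\item In Theorem~\ref{thm:many}, let $\ell\ge2$ and let $G_j$ consist of the single edge $\{v_j\}$, for distinct vertices $v_1,\dots,v_m$. Then no $v_j$ can be covered. So $m$ cannot be as large as $n$, and for $m=\lfloor n^c\rfloor$ a polynomial number of vertices must be omitted.
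\end{itemize}

The proof of \eqref{eq:BKNS} in~\cite{BKNS15} rests on an identity that is special to graphs: $2e(G[A])-2e(G[B])$ is the difference between the degree sums of $A$ and $B$ in $G[A\cup B]$. Once $A\cup B$ has been chosen, the problem is therefore linear. For $r\ge3$ there is no such reduction. Nor is it enough to know that $e(G[A])$ takes polynomially many values, since the function $A\mapsto\min A$ takes only $n$ values and never agrees on two disjoint nonempty sets.

Our approach is to arrange the vertices into \emph{blocks}. Each block is split into two parts, and we choose which part goes to $A$ and which to $B$. The edge count is then a polynomial of degree at most $r$ in these binary choices. For blocks of size two, this encoding appears in the work on edge-statistics of Kwan, Sudakov and Tran~\cite[Lemma~2.8]{KST19} and of Jain, Kwan, Mubayi and Tran~\cite[Lemma~3.4]{JKMT}. We merge blocks into larger ones so as to lower the degree of the polynomial, one step at a time, until it no longer depends on the choices at all. The elimination of mixed terms by solving linear equations is similar in spirit to Birch's diagonalisation method~\cite{Bir57}.

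In each step, the blocks are divided into groups, and each group has to satisfy a system of linear equations. The pigeonhole principle solves such a system if a few blocks may be discarded. The main difficulty is that the equations for one group depend on what is chosen, and discarded, in all the others. We deal with this by sweeping through the groups $r$ times. Each sweep makes all the new blocks of a group indistinguishable with respect to certain equations. In later sweeps, a single one of these blocks can then stand in for every choice that the group might still make. This is reminiscent of the use of end-homogeneous sequences by Erd\H os and Rado~\cite{ER52}, but here almost all vertices are retained, and each sweep has only a polynomial cost.

\subsection{Further directions}
We do not determine the order of $n/2-f_r(n)$, which lies between $\Omega(\log\log n)$ and $n^{1-c}$ for $r\ge2$. We conjecture that it is at most $(\log n)^{O_r(1)}$. Our argument discards whole blocks, and the last blocks it forms are very large, so a proof would need a way to find the few vertices of a block that actually cause an obstruction.

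Our proof gives $c=r^{-O(r^2)}$ for $r\ge2$, which we have not tried to optimise. It would be interesting to know how quickly $r$ may grow with $n$ while $f_r(n)=n/2-o(n)$ remains true.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. For a hypergraph $G$ and a vertex set $A$, the number of edges of $G$ contained in $A$ is $e(G[A])$. Asymptotic notation is standard, and $f\gtrsim g$ means $f=\Omega(g)$. Throughout, $\Gamma$ is a finite group written multiplicatively, and $\A$ is a finite abelian group written additively.

\subsection{Organisation of the paper}
In Section~\ref{sec:general} we state a general symmetrisation theorem and deduce Theorems~\ref{thm:twins}--\ref{thm:odd} from it. Section~\ref{sec:sums} contains a lemma on equal sums, and Section~\ref{sec:quotients} sets up the operation of merging vertices into blocks. The main work is in Section~\ref{sec:multilinear}, where we treat multilinear polynomials. We finish the proof in Section~\ref{sec:completing}. The only outside result needed is the sunflower lemma.

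\section{A symmetrisation theorem}\label{sec:general}

It is convenient to describe a choice of disjoint vertex sets by labelling vertices with elements of a group. Unlabelled vertices are the ones left out.

\begin{definition}
A \emph{labelling} of a finite set $V$ is a function $X\colon D\to\Gamma$, where $D=\dom X$ is a possibly empty subset of $V$. Its \emph{size} is $|X|=|\dom X|$. For $g\in\Gamma$, the \emph{translate} $gX$ is the labelling $v\mapsto gX(v)$, with the same domain. Labellings are \emph{disjoint} if their domains are disjoint, and in this case their union is again a labelling.
\end{definition}

\begin{definition}
A \emph{polynomial} $F$ on $V$ is a family of functions $w_e\colon\Gamma^e\to\A$, called its \emph{terms}, indexed by the nonempty sets $e\subseteq V$. It has \emph{degree at most $r$} if $w_e=0$ whenever $|e|>r$. Its value at a labelling $X$ is
\[
F(X)=\sum_{\emptyset\ne e\subseteq\dom X}w_e(X|_e).
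\]
We say that $X$ is \emph{$F$-invariant} if $F(gX)=F(X)$ for all $g\in\Gamma$.
\end{definition}

The empty labelling is always $F$-invariant. Our main result says that there is an invariant labelling of almost every vertex.

\begin{theorem}\label{thm:general}
Let $r\in\N$ and $C=((6r+6)^r+1)^r$. Let $M\ge4$ be an integer such that $|\Gamma|\le M$ and $|\A|\le2^M$. If $F$ is a polynomial of degree at most $r$ on a set of size $n\ge M^C$, then there is an $F$-invariant labelling of size at least $(1-1/M)n$.
\end{theorem}

We first explain how this implies the results in the introduction. In the rest of this section, let
\[
c=\frac1{3C},\qquad M=\lfloor n^{3c}\rfloor,
\]
and let $n$ be large in terms of $r$. Then $n\ge M^C$ and $M\ge n^c\ge4$, so $n/M\le n^{1-c}$.

\begin{proof}[Proof of Theorem~\ref{thm:many}, assuming Theorem~\ref{thm:general}]
Let $\Gamma$ be the symmetric group on $[\ell]$ if $\ell!\le n^c$. Otherwise, let $\Gamma$ be the subgroup generated by an $\ell$-cycle. In both cases $\Gamma$ is transitive and $|\Gamma|\le M$. Let $G_0$ be the hypergraph whose edges are all the singletons, so that $e(G_0[A])=|A|$. For a labelling $X$ and a set $I\subseteq[\ell]$, define
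\[
A_I(X)=\{v\in\dom X:\text{the permutation }X(v)\text{ maps }1\text{ into }I\}.
\]
Note that $A_I(gX)=A_{g^{-1}(I)}(X)$.

Let $\A$ be the product of $(m+1)\ell$ copies of $\Z/(n^r+1)\Z$, with coordinates indexed by the pairs $(j,k)$ with $0\le j\le m$ and $k\in[\ell]$. Then $\log_2|\A|\le2n^{2c}\log_2(n^r+1)\le M$. Define $w_e(X|_e)$ to have $(j,k)$-coordinate $1$ if $e$ is an edge of $G_j$ contained in $A_{[k]}(X)$, and $0$ otherwise. This depends only on $X|_e$. We obtain a polynomial $F$ of degree at most $r$, and the $(j,k)$-coordinate of $F(X)$ is $e(G_j[A_{[k]}(X)])$ modulo $n^r+1$.

Let $X$ be the labelling given by Theorem~\ref{thm:general}, and let $A_i=A_{\{i\}}(X)$. These sets partition $\dom X$, so they omit at most $n^{1-c}$ vertices. Each $G_j$ has at most $n^r$ edges, so congruent edge counts are equal. Invariance therefore says that $e(G_j[\bigcup_{i\in I}A_i])$ is the same for all $I$ in the $\Gamma$-orbit of $[k]$. Taking $k=1$ gives the first assertion, with $j=0$ showing that the sizes agree. If $\Gamma$ is the symmetric group, the orbit of $[k]$ consists of all $k$-sets, which gives the second assertion.
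\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
The bound on $f_r(n)$ is the case $\ell=2$, $m=1$ of Theorem~\ref{thm:many}. For the second assertion, take one hypergraph for each isomorphism class of graphs on between $1$ and $r$ vertices, whose edges are the vertex sets inducing a member of that class. There are $O_r(1)$ such hypergraphs, so Theorem~\ref{thm:many} gives two sets with the same induced counts. The number of copies of $H$ is a fixed linear combination of these counts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}, assuming Theorem~\ref{thm:general}]
Let $\Gamma=\{-1,1\}$. Identify a labelling of $[n]$ with a vector $x\in\{-1,0,1\}^n$, whose zeros are the unlabelled coordinates. On such vectors $|P_j(x)|\le L$, where $L=\lceil(n+1)^r2^{n^c}\rceil$. Let $\A=(\Z/(2L+1)\Z)^m$, so that $\log_2|\A|=O(n^{2c})\le M$. The $P_j$ have no constant term. Grouping monomials by the set $e$ of variables they involve shows that $(P_1,\dots,P_m)$, reduced modulo $2L+1$, is a polynomial of degree at most $r$ in our sense. Theorem~\ref{thm:general} gives a vector $x$ with at most $n^{1-c}$ zeros such that $P_j(x)\equiv P_j(-x)=-P_j(x)$ modulo $2L+1$ for all $j$. Since $|2P_j(x)|\le2L$, we conclude that $P_j(x)=0$.
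\end{proof}

\section{Disjoint subfamilies with equal sums}\label{sec:sums}

All our linear equations are solved by the following lemma. Its proof is a standard use of sunflowers to find equal subset sums, as in the work of Erd\H os and S\'ark\"ozy~\cite{ES92}. The sunflower lemma of Erd\H os and Rado~\cite{ER60} states that any family of more than $u!(q-1)^u$ distinct $u$-element sets contains $q$ distinct sets whose pairwise intersections are all the same.

\begin{lemma}\label{lem:sums}
Let $q\ge2$ and $u\ge1$ be integers. Let $(y_i)_{i\in I}$ be a finite family of elements of an abelian group of order at most $2^u$. Then there are disjoint, possibly empty, sets $I_1,\dots,I_q\subseteq I$ of the same size, covering all but fewer than $2qu^2$ elements of $I$, such that
\[
\sum_{i\in I_1}y_i=\dots=\sum_{i\in I_q}y_i.
\]
\end{lemma}

\begin{proof}
Choose disjoint sets $I_1,\dots,I_q$ with equal sizes and equal sums, with the common size as large as possible. Suppose that at least $2qu^2$ indices are uncovered. The number of $u$-sets of uncovered indices is at least
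\[
\binom{2qu^2}{u}\ge(2qu)^u>2^u\,u!\,(q-1)^u,
\]
so more than $u!(q-1)^u$ of them have the same sum. Among these, take $q$ distinct sets with a common pairwise intersection, and delete that intersection from each. This leaves $q$ disjoint nonempty sets with equal sizes and equal sums. Adding one of them to each of $I_1,\dots,I_q$ contradicts maximality.
\end{proof}

\section{Interactions and quotients}\label{sec:quotients}

In this section we show how a family of disjoint labellings can be treated as the vertex set of a new polynomial.

\begin{definition}
Let $F=(w_e)$ be a polynomial, and let $X_1,\dots,X_k$ be pairwise disjoint labellings with union $X$, where $k\ge1$. Their \emph{interaction} is
\[
F[X_1,\dots,X_k]=\sum_e w_e(X|_e),
\]
where the sum is over all $e\subseteq\dom X$ that intersect each of $\dom X_1,\dots,\dom X_k$.
\end{definition}

The interaction does not depend on the order of its arguments. It is zero if some $X_i$ is empty, or if $F$ has degree at most $r$ and $k>r$.

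\begin{definition}
Let $\cX=(X_1,\dots,X_N)$ be a sequence of pairwise disjoint labellings. The \emph{quotient} $F/\cX$ is the polynomial on $[N]$ whose term indexed by $J\subseteq[N]$ is the function
\[
(g_j)_{j\in J}\mapsto F[g_jX_j:j\in J].
\]
For a labelling $\psi$ of $[N]$, its \emph{lift} is $\psi*\cX=\bigcup_{j\in\dom\psi}\psi(j)X_j$.
\end{definition}

\begin{lemma}\label{lem:quotient}
If $F$ has degree at most $r$, then so does $F/\cX$. If $\psi$ is $(F/\cX)$-invariant, then $\psi*\cX$ is $F$-invariant.
\end{lemma}

\begin{proof}
Interactions of more than $r$ labellings vanish, which proves the first statement. For the second, group the sets $e\subseteq\dom(\psi*\cX)$ according to the set of indices $j$ for which $e$ meets $\dom X_j$. This gives $F(\psi*\cX)=(F/\cX)(\psi)$ for every $\psi$. Since $g(\psi*\cX)=(g\psi)*\cX$, the statement follows.
\end{proof}

Taking quotients will not make the high-degree terms vanish, but it will make them independent of the labels. We measure our progress as follows.

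\begin{definition}
A polynomial $F=(w_e)$ has \emph{active degree at most $s$} if $w_e$ is a constant function whenever $|e|>s$. The constant may depend on $e$.
\end{definition}

If $F$ has active degree at most $0$, then $F(X)$ depends only on $\dom X$, so every labelling is $F$-invariant.

\section{Multilinear polynomials}\label{sec:multilinear}

Let $V=V_1\cup\dots\cup V_N$ be a partition. A polynomial $F=(w_e)$ on $V$ is \emph{multilinear} with respect to this partition if $w_e=0$ whenever $e$ has two vertices in the same part. For such a polynomial, an interaction of labellings from distinct parts is additive in each argument. That is, suppose $Y_1,\dots,Y_k$ are labellings of distinct parts, and $Y_k$ is the disjoint union of $Y'$ and $Y''$. Then
\begin{equation}\label{eq:additive}
F[Y_1,\dots,Y_k]=F[Y_1,\dots,Y_{k-1},Y']+F[Y_1,\dots,Y_{k-1},Y''].
\end{equation}
Indeed, every set $e$ that contributes to the left-hand side has exactly one vertex in $\dom Y_k$.

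The next lemma is the heart of the paper. Here and below, let
\[
B=(6r+6)^r.
\]

\begin{lemma}\label{lem:multilinear}
Let $N\ge4$ be an integer such that $|\Gamma|\le N$ and $|\A|\le2^N$. Let $V_1,\dots,V_N$ be disjoint sets of size $K=N^B$, and let $F$ be a multilinear polynomial of degree at most $r$ on their union. Then there are labellings $X_j$ of $V_j$, for $j\in[N]$, with $|X_j|\ge(1-N^{-2})K$, such that for every nonempty $J\subseteq[N]$ the interaction $F[g_jX_j:j\in J]$ does not depend on $(g_j)_{j\in J}\in\Gamma^J$.
\end{lemma}

To see the idea, consider three parts $V_h,V_i,V_j$ with $h<i<j$. In the first sweep, we reach $V_j$ after the other two parts have been merged into relatively few blocks. So we can afford to form blocks in $V_j$ that all interact in the same way with every pair of those blocks. In the second sweep, we do not yet know which blocks of $V_j$ will survive when we reach $V_i$, but this no longer matters, because any one of them represents the rest. The third sweep deals with $V_h$, using one representative from each of $V_i$ and $V_j$.

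\begin{proof}[Proof of Lemma~\ref{lem:multilinear}]
For $0\le p\le r$, let $K_p=N^{(6r+6)^{r-p}}$. Thus $K_0=K$, $K_r=N$ and $K_{p-1}=K_p^{6r+6}$. For each $j\in[N]$ and $0\le p\le r$, we will construct an indexed family $\cB_j^p$ of $K_p$ pairwise disjoint labellings of $V_j$, all of the same size. We call them the \emph{level-$p$ blocks} of $V_j$, and we write $R_j^p$ for the first of them. The level-$0$ blocks are the single vertices of $V_j$, each labelled by the identity.

For $1\le p\le r$, a \emph{$(p,j)$-test} is a sequence of the form
\[
\bT=\big(Z_1,\dots,Z_a,\;R^{p-1}_{j_{p-1}},\dots,R^1_{j_1}\big),
\]
where
\[
0\le a\le r-p,\qquad 1\le i_1<\dots<i_a<j<j_{p-1}<\dots<j_1\le N,
\]
and each $Z_b$ is a translate of a level-$p$ block of $V_{i_b}$. When $p=1$ there are no entries of the second kind, and the empty sequence is a test. The entries of a $(p,j)$-test lie in distinct parts other than $V_j$, so $F[\bT,Y]$ is defined for every labelling $Y$ of $V_j$.

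\begin{claim*}
The blocks can be chosen so that the following hold for all $p\in[r]$ and $j\in[N]$.
\begin{enumerate}[(a)]
\item Each level-$p$ block of $V_j$ is a disjoint union of translates of level-$(p-1)$ blocks of $V_j$. Fewer than $2K_p^{6r+2}$ level-$(p-1)$ blocks of $V_j$ are left unused.
\item For every $(p,j)$-test $\bT$, every $Y\in\cB_j^p$ and every $g\in\Gamma$, we have $F[\bT,gY]=F[\bT,R_j^p]$.
\end{enumerate}
\end{claim*}

\begin{proof}[Proof of the claim]
We construct the families $\cB_j^p$ in lexicographic order of $(p,j)$. A $(p,j)$-test involves only blocks of lower level, and level-$p$ blocks of earlier parts. So the set $\cT$ of $(p,j)$-tests is already determined when we reach $(p,j)$.

Each entry of a test, together with the index of its part, can be chosen in at most $NK_p|\Gamma|\le K_p^3$ ways. Hence
\[
|\cT|\le\sum_{a=0}^{r-p}K_p^{3(a+p-1)}\le2K_p^{3r-3}\le K_p^{3r-2}.
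\]
To each $Z\in\cB_j^{p-1}$ assign the vector
\[
y_Z=\big(F[\bT,gZ]\big)_{\bT\in\cT,\;g\in\Gamma}\in\A^{\cT\times\Gamma}.
\]
The group $\A^{\cT\times\Gamma}$ has order at most $2^u$, where $u=K_p^{3r}$. Apply Lemma~\ref{lem:sums} with $q=K_p|\Gamma|\le K_p^2$. We obtain disjoint subfamilies $\cI_{k,h}\subseteq\cB_j^{p-1}$ of equal cardinality, indexed by $(k,h)\in[K_p]\times\Gamma$, such that $\sum_{Z\in\cI_{k,h}}y_Z$ is the same vector $\sigma=(\sigma_{\bT,g})$ for all $(k,h)$. Fewer than $2qu^2\le2K_p^{6r+2}$ blocks are left unused. Define the level-$p$ blocks of $V_j$ by
\[
Y_k=\bigcup_{h\in\Gamma}\ \bigcup_{Z\in\cI_{k,h}}hZ\qquad(k\in[K_p]).
\]
They are pairwise disjoint, they have the same size, and they satisfy (a). By \eqref{eq:additive},
\[
F[\bT,gY_k]=\sum_{h\in\Gamma}\ \sum_{Z\in\cI_{k,h}}F[\bT,ghZ]=\sum_{h\in\Gamma}\sigma_{\bT,gh}=\sum_{h\in\Gamma}\sigma_{\bT,h}.
\]
The right-hand side depends on neither $k$ nor $g$, which proves (b).
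\end{proof}

Let $X_j$ be the union of the level-$r$ blocks of $V_j$. A level-$(p-1)$ block has size at most $K/K_{p-1}$. So by (a), the number of vertices of $V_j$ outside $\dom X_j$ is at most
\[
\sum_{p=1}^r2K_p^{6r+2}\cdot\frac K{K_{p-1}}=2K\sum_{p=1}^rK_p^{-4}\le\frac{4K}{N^4}\le\frac K{N^2}.
\]
Here we used that the $K_p$ are distinct positive powers of $N$.

It remains to consider the interactions. By (a), for each $p\in[r]$ the labelling $X_j$ is a disjoint union of translates of level-$p$ blocks of $V_j$. Let $\nu_j^p$ be the number of translates in such a union. Then for every $g\in\Gamma$, the labelling $gX_j$ is also a disjoint union of $\nu_j^p$ translates of level-$p$ blocks.

Interactions of more than $r$ labellings vanish, so let $J=\{j_1,\dots,j_k\}$ with $1\le k\le r$ and $j_k<\dots<j_1$. Fix $g_1,\dots,g_k\in\Gamma$, and for $0\le p\le k$ define
\[
\Phi_p=F\big[g_kX_{j_k},\dots,g_{p+1}X_{j_{p+1}},\;R^p_{j_p},\dots,R^1_{j_1}\big].
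\]
Thus $\Phi_0$ is the interaction we are interested in, while $\Phi_k$ does not involve $g_1,\dots,g_k$. We will show that
\begin{equation}\label{eq:step}
\Phi_{p-1}=\nu^p_{j_p}\Phi_p\qquad\text{for }1\le p\le k.
\end{equation}
Decompose each of $g_kX_{j_k},\dots,g_{p+1}X_{j_{p+1}}$ into translates of level-$p$ blocks, and expand both interactions using \eqref{eq:additive}. This gives
\[
\Phi_{p-1}=\sum_{\bT}F[\bT,g_pX_{j_p}],\qquad \Phi_p=\sum_{\bT}F[\bT,R^p_{j_p}],
\]
where both sums range over the same sequences $\bT$. Each $\bT$ consists of one translate from each of the $k-p$ decompositions, followed by $R^{p-1}_{j_{p-1}},\dots,R^1_{j_1}$. So each $\bT$ is a $(p,j_p)$-test. Now decompose $g_pX_{j_p}$ into $\nu^p_{j_p}$ translates of level-$p$ blocks. By \eqref{eq:additive} and (b), we have $F[\bT,g_pX_{j_p}]=\nu^p_{j_p}F[\bT,R^p_{j_p}]$, and \eqref{eq:step} follows.

Consequently $\Phi_0=\nu^1_{j_1}\cdots\nu^k_{j_k}\Phi_k$, which is independent of $g_1,\dots,g_k$.
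\end{proof}

\section{Completing the proof of the symmetrisation theorem}\label{sec:completing}

A general polynomial also has terms with several vertices in the same part. The next lemma shows that Lemma~\ref{lem:multilinear} nevertheless lowers the active degree, because these terms move to a lower degree in the quotient.

\begin{lemma}\label{lem:reduction}
Let $N$, $K$ and $V_1,\dots,V_N$ be as in Lemma~\ref{lem:multilinear}, and let $s\ge1$. Let $F$ be a polynomial on $V_1\cup\dots\cup V_N$ of degree at most $r$ and active degree at most $s$. Then there is a sequence $\cX=(X_1,\dots,X_N)$, where $X_j$ is a labelling of $V_j$ with $|X_j|\ge(1-N^{-2})K$, such that $F/\cX$ has active degree at most $s-1$.
\end{lemma}

\begin{proof}
Write $F=F'+F''$. Here $F'$ consists of the terms $w_e$ for which $e$ has at most one vertex in each part, and $F''$ consists of the other terms. Then $F'$ is multilinear. Let $X_1,\dots,X_N$ be the labellings given by Lemma~\ref{lem:multilinear} for $F'$.

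Consider $J\subseteq[N]$ with $|J|\ge s$. The corresponding term of $F/\cX$ is
\[
(g_j)_{j\in J}\mapsto F'[g_jX_j:j\in J]+F''[g_jX_j:j\in J].
\]
The first summand is constant by the choice of the $X_j$. The second is a sum over a collection of sets $e$ that depends only on the domains of the $X_j$. Each such $e$ meets $V_j$ for every $j\in J$, and has at least two vertices in some part. Hence $|e|\ge|J|+1>s$, so $w_e$ is constant. The second summand is therefore constant as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $0\le s\le r$, let
\[
M_s=M^{(B+1)^s},\qquad \delta_s=\sum_{i=0}^{s-1}M_i^{-2}.
\]
Then $M_r=M^C$ and $\delta_r\le2M^{-2}$. We first prove the following statement by induction on $s$.
\begin{quote}
Every polynomial $F$ of degree at most $r$ and active degree at most $s$, on a set of size $M_s$, has an $F$-invariant labelling that omits at most $\delta_sM_s$ vertices.
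\end{quote}
For $s=0$, any labelling of the whole set will do. Let $s\ge1$, and put $N=M_{s-1}\ge M$ and $K=N^B$, so that $M_s=NK$. Partition the vertex set into $N$ parts of size $K$, and let $\cX$ be given by Lemma~\ref{lem:reduction}. The quotient $F/\cX$ is a polynomial on $M_{s-1}$ vertices, of degree at most $r$ and active degree at most $s-1$. By induction, it has an invariant labelling $\psi$ that omits at most $\delta_{s-1}N$ indices. By Lemma~\ref{lem:quotient}, the lift $\psi*\cX$ is $F$-invariant. The number of vertices it omits is at most
\[
\delta_{s-1}N\cdot K+N\cdot N^{-2}K=\delta_sM_s.
\]
This completes the induction.

Finally, let $F$ have degree at most $r$ on a set of size $n\ge M_r$. Partition this set into $M_r$ parts, each of size at most $\lceil n/M_r\rceil\le2n/M_r$. Let $\cX$ be the sequence of labellings that label these parts with the identity. The quotient $F/\cX$ has degree at most $r$, and hence active degree at most $r$. So it has an invariant labelling $\psi$ that omits at most $\delta_rM_r$ indices. The lift $\psi*\cX$ is $F$-invariant by Lemma~\ref{lem:quotient}, and it omits at most
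\[
\delta_rM_r\cdot\frac{2n}{M_r}\le\frac{4n}{M^2}\le\frac nM
\]
vertices, as required.
\end{proof}

\end{document}
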